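\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GeV}{\;\mathrm{GeV}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\zb}{\bar z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf On the Transition Between Flavour Regimes\\[2mm] in Leptogenesis with Partially Equilibrated Spectators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Between the one-flavour and the flavoured regimes of thermal leptogenesis, flavour coherences are only partly damped and several spectator processes are only partly in equilibrium. We solve the flavour-covariant Boltzmann equations across this whole region in the limit of strong wash-out, $K\gg1$. The final asymmetry is a sum over the eigenmodes of a constant matrix, each weighted by the same explicit function. We prove an error bound which is independent of all Yukawa and sphaleron rates, and hence of the mass $M_1$ of the decaying neutrino. The masses at which flavour effects set in grow like $\ln K$, and the $\tau$ Yukawa coupling produces two such masses rather than one. We also show that, for vanishing total CP asymmetry, the commonly used density matrix equation misses the flavour dependence of the result at large $M_1$ and can give the wrong sign.
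\end{abstract}

\section{Introduction}

In thermal leptogenesis \cite{FY,ped} the baryon asymmetry originates from the CP-violating decays of a heavy right-handed (RH) neutrino $N_1$ of mass $M_1$. The outcome depends on whether the plasma resolves the flavour of the leptons produced \cite{barbieri,abada,nardi}. For very large $M_1$ it does not, and one Boltzmann equation suffices. For smaller $M_1$ the charged lepton Yukawa interactions single out a flavour basis, and each flavour is washed out separately. In between, the lepton asymmetry is a matrix in flavour space.

De Simone and Riotto \cite{DSR} studied this transition for a $2\times2$ matrix without spectators. Comparing rates, as was also done in \cite{BDR}, they estimated that at strong wash-out the two-flavour regime requires $M_1\lesssim p_\alpha\,10^{12}\GeV$, with $p_\alpha$ the relevant branching ratio. Their numerical solutions reached it already at $M_1\sim10^{12}\GeV$, which they attributed to flavour oscillations. It was later found that gauge interactions overdamp these oscillations \cite{beneke}. The density matrix equation with a pure damping term \cite{BDJM} has since become the standard tool. It has been studied numerically and to first order in the $\tau$ Yukawa rate, and it gives flavour effects well above $10^{12}\GeV$ \cite{moffat,granelli}.

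The transition involves more than the damping of coherences. The RH $\tau$ lepton, the bottom quark and the weak sphalerons all equilibrate at comparable temperatures. Garbrecht and Schwaller \cite{GS}, and Garbrecht, Klose and Tamarit \cite{GKT}, showed numerically that such spectators hide part of the asymmetry from wash-out, with large effects. Both papers set flavour decoherence aside. Flavour-covariant equations with spectators are available \cite{beneke,fong} and are integrated numerically; see \cite{recent} for recent work with finite rates. To our knowledge no analytic solution covers the transition with both effects included.

Our aim is to give such a solution at strong wash-out. The main result is Eq.~(\ref{closed}). It holds for three flavours and for arbitrary values of all Standard Model (SM) Yukawa and sphaleron rates. Its error is bounded uniformly in those rates, so that a single formula covers both limits and everything between them.

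In Section~\ref{eqs} we set up the equations. Sections~\ref{one} and \ref{full} treat the one-flavour and the fully flavoured limits. Section~\ref{trans} contains the main result, its derivation and its application to the $\tau$ transition. We conclude in Section~\ref{concl}.

\section{Flavour-covariant Boltzmann equations}
\label{eqs}

We take a hierarchical RH spectrum and follow $N_1$ only. Let $z=M_1/T$, let primes denote $\de/\de z$, and let $K$ be the total decay parameter. In the normalization of \cite{DSR},
\be
Y_N'=-D\,(Y_N-Y_N^{\rm eq})\equiv-S,\qquad Y_N^{\rm eq}=\frac{z^2{\rm K}_2(z)}{4g_*}.
\ee
The decay and wash-out rates are
\be
D=Kz\,\nu f_1,\qquad W=Kz^3\,{\rm K}_1(z)f_2,\qquad \nu={\rm K}_1/{\rm K}_2 .
\ee
The functions $f_{1,2}(z)$ include the $\Delta L=1$ scatterings. They behave as $1/z^2$ at small $z$ and tend to one at large $z$. More precisely, we assume that $\hat f_i=z^2f_i/(1+z^2)$ is positive and continuously differentiable on $[0,\infty)$, tends to one, and obeys $|\hat f_i'|\le C/(1+z)^2$. The initial value $\delta_0$ of $\delta=Y_N/Y_N^{\rm eq}-1$ is arbitrary but fixed.

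We describe the SM asymmetries by rescaled chemical potentials, $Y_i=g_i\mu_i$. For the lepton doublets and singlets these are flavour matrices $\mu_\ell$ and $\mu_E$. All of them are collected in a vector $\mu$, with scalar product
\be
\ip{\mu}{\tilde\mu}=2\,\Tr(\mu_\ell\tilde\mu_\ell)+\Tr(\mu_E\tilde\mu_E)+g_H\,\mu_H\tilde\mu_H+\sum_{\rm quarks}g_i\mu_i\tilde\mu_i .
\ee
Here $g_H=4$, and $g_i=6$ or $3$ for quark doublets or singlets.

The matrix $h$ of charged lepton Yukawa couplings is diagonal and positive. We choose phases so that $N_1$ couples to the real unit vector $v$, with $v_\alpha=\sqrt{p_\alpha}>0$, and we define
\be
P=vv^T,\qquad X=\mu_\ell+\mu_H\mathbf 1 .
\ee
The CP asymmetry matrix has the form $\epsilon=\frac12(uv^\dagger+vu^\dagger)$ for some vector $u$ \cite{BDJM}. The doublets obey \cite{beneke,GS,fong}
\be
2\mu_\ell'=S\epsilon-\frac W2\{P,X\}-\frac{\gamma}{h_\tau^2}\left[\frac12\{h^2,\mu_\ell\}-h\mu_Eh-\mu_Hh^2\right]+\dots,
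\label{doublet}
\ee
where the dots stand for the weak sphaleron term. The $\tau$ Yukawa rate is $\gamma=M_\tau/M_1$, and the rates of \cite{GS} give $M_\tau\simeq7\times10^{11}\GeV$.

Since $v$ and $h$ are real, the real and imaginary parts of the flavour matrices evolve independently. Only the real parts contribute to $B-L$, so we take all matrices and $u$ to be real. The diagonal entries $\epsilon_\alpha$ then determine the whole CP asymmetry matrix:
\be
\epsilon_{\alpha\beta}=\frac12\sqrt{p_\alpha p_\beta}\,(r_\alpha+r_\beta),\qquad r_\alpha\equiv\frac{\epsilon_\alpha}{p_\alpha}.
\label{eps}
\ee
The total CP asymmetry is $\epsilon_1=\sum_\alpha\epsilon_\alpha$.

By detailed balance, the full system can be written as (compare \cite{domcke})
\be
\mu'=-\M\mu+S\,s,\qquad \M=W(z)A+\Gamma,\qquad\mu(0)=0 .
\label{master}
\ee
The vector $s$ and the non-negative symmetric operators $A$ and $\Gamma$ are defined by
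\be
\ip{s}{\mu}=\Tr(\epsilon X),\qquad \ip{\mu}{A\mu}=|Xv|^2,\qquad \ip{\mu}{\Gamma\mu}=\sum_j\gamma_j\ip{a_j}{\mu}^2 .
\label{forms}
\ee
Each $\ip{a_j}{\mu}$ is the combination of chemical potentials which drives one SM reaction. For the charged lepton Yukawa interactions these are the entries of $(h\mu_\ell-\mu_Eh-\mu_Hh)/h_\tau$. For weak sphalerons it is $\Tr\,\mu_\ell+3\sum_i\mu_{Q_i}$, and similarly for strong sphalerons and quark Yukawa interactions. All SM rates are proportional to $T$ if running is neglected, so the $\gamma_j$ are constants proportional to $1/M_1$. We allow them to take \emph{any} non-negative values. Extra damping of the coherences, such as the residual effect of overdamped oscillations \cite{beneke}, is one more term in the sum.

Let $q_\alpha$ be the vector whose components are the charges $L_\alpha-B/3$ of the particles, and let $q=\sum_\alpha q_\alpha$. The SM conserves these charges, so $\Gamma q_\alpha=0$. The final $L-B$ asymmetry is $Y_f=\lim_{z\to\infty}\ip q\mu$. It is conveniently expressed through the adjoint solution $\psi$:
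\be
\psi'=\M\psi,\qquad\psi(\infty)=q,\qquad Y_f=\int_0^\infty S\,\ip s\psi\,\de z .
\label{adjoint}
\ee
The solution exists because $\Gamma q=0$ and $W$ is integrable, and the last equation follows from $\ip\psi\mu'=S\ip s\psi$.

Two smaller systems have the same structure. Both keep two doublets, $\ell_\tau$ and the combination $\ell_o$ of $\ell_e$ and $\ell_\mu$ coupled to $N_1$, with branching ratios $p$ and $p_o=1-p$.
\begin{itemize}
\item The \emph{$\tau$ system} also keeps the RH $\tau$ and the Higgs. The top Yukawa interaction is in equilibrium, which amounts to setting $g_H=6$. Adding strong sphalerons in equilibrium would give $g_H=46/7$ \cite{GS}.
\item The \emph{damping system} keeps only $\mu_\ell$, with $\ip\mu{\Gamma\mu}=\gamma\mu_{\tau o}^2$ and formally $g_H=\infty$. It is the equation of \cite{BDJM}, and that of \cite{DSR} without oscillations, with damping rate $\gamma/4$.
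\end{itemize}

We shall need some bounds on the rates for large $K$. Throughout, $c$ and $C$ denote positive constants which may depend on $v$, the $a_j$, $f_{1,2}$ and $\delta_0$, but not on $K$ or the $\gamma_j$. Let $\zb$ be the largest root of $W(\zb)=1$. Since $W$ lies between constant multiples of $K(1+z)^{5/2}e^{-z}$, we have $\zb=\ln K+\frac52\ln\ln K+O(1)$ and
\be
\begin{gathered}
|W'|\le CW,\qquad W\ge cK\quad(z\le4),\\
W\ge c\,e^{(\zb-z)/2}\quad(z\le\zb),\qquad W\le C\,e^{-(z-\zb)/2}\quad(z\ge\zb).
\end{gathered}
\label{Wb}
\ee
The ratio of source to wash-out is $\sigma\equiv S/W=f_1\delta/(4g_*f_2)$. The departure from equilibrium obeys
\be
\delta'=\nu-(D-\nu)\delta,\qquad \delta''=-(D-\nu)\delta'+\nu'(1+\delta)-D'\delta .
\label{delta}
\ee
For large $K$ one has $D-\nu\ge cK(1+z)$, $|D'|\le CK$ and $|\nu'|\le C/(1+z)^2$. Integrating the two equations in turn gives
\[
|\delta|\le C\left[e^{-cKz}+\frac1{K(1+z)}\right],\qquad|\delta'|\le C\left[Ke^{-cKz}+\frac1{K(1+z)^2}\right].
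\]
Together with $\delta=(\nu-\delta')/(D-\nu)$, this yields
\be
\begin{gathered}
|\sigma|\le C\left[e^{-cKz}+\frac1{K(1+z)}\right]\quad(z\ge0),\\
|\sigma'|+\left|\sigma-\frac1{4g_*Kz}\right|\le\frac C{Kz^2}\quad(z\ge1).
\end{gathered}
\label{Sb}
\ee

\section{The one-flavour limit}
\label{one}

Let $a$ be the vector with $\mu_\ell=P/2$, $\mu_H=1/g_H$ and all other components zero, so that $\ip a\mu=v^TXv$. From (\ref{forms}),
\be
Aq=a,\qquad Aa=\kappa a,\qquad\kappa=\frac12+\frac1{g_H}.
\label{kappa}
\ee
For $\Gamma=0$ the total asymmetry $Y=\ip q\mu$ therefore obeys the one-flavour equation $Y'=S\epsilon_1-\kappa WY$. The adjoint solution is
\be
\psi^{(0)}=q-\frac{F_\kappa(z)}{\kappa}\,a,\qquad F_\kappa(z)=1-\exp\left(-\kappa\int_z^\infty W\,\de z_1\right).
\ee

The approach to this limit is most interesting when $\epsilon_1=0$, as happens when CP is violated only by the low-energy phases. The whole asymmetry is then a flavour effect. Differentiating $\ip{\psi^{(0)}}\mu$ gives the exact relation
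\be
Y_f=\frac1\kappa\int_0^\infty F_\kappa\,\ip a{\Gamma\mu}\,\de z\qquad(\epsilon_1=0).
\ee
Let $\mu^{(0)}$ be the solution for $\Gamma=0$. At fixed $K$ the difference $\mu-\mu^{(0)}$ is $O(\|\Gamma\|z)$, while $F_\kappa$ decays exponentially. We may thus replace $\mu$ by $\mu^{(0)}$ with an error $O(\|\Gamma\|^2)$.

For $\epsilon_1=0$ one has $\{P,\epsilon\}=\epsilon$. The only non-zero component of $\mu^{(0)}$ is then $\mu_\ell^{(0)}=2\xi\epsilon$, where
\be
4\xi'=S-W\xi,\qquad\xi(0)=0 .
\ee
This matrix is traceless, so it drives only the charged lepton Yukawa interactions. Using $\Tr(Ph^2\epsilon)=\frac12\Tr(h^2\epsilon)$ we find
\[
\ip a{\Gamma\mu^{(0)}}=\gamma\,\xi\left(\frac12-\frac2{g_H}\right)\frac{\Tr(h^2\epsilon)}{h_\tau^2}.
\]
Neglecting $h_{e,\mu}$, we obtain for any $K$
\be
Y_f=\frac{g_H-4}{g_H+2}\;\gamma\,\epsilon_\tau\int_0^\infty\xi F_\kappa\,\de z+O(\|\Gamma\|^2).
\label{tail}
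\ee
In the damping system one has instead $\ip a{\Gamma\mu^{(0)}}=\gamma\xi P_{\tau o}\epsilon_{\tau o}$, and (\ref{eps}) gives
\be
Y_f^{\rm damp}=(1-2p)\;\gamma\,\epsilon_\tau\int_0^\infty\xi F_{1/2}\,\de z+O(\gamma^2).
\label{taild}
\ee

Since $\gamma\epsilon_\tau$ does not depend on $M_1$, Eq.~(\ref{taild}) is the plateau found in \cite{moffat,granelli}. Ref.~\cite{moffat} also checked that a plateau survives when the RH $\tau$ is added. Eq.~(\ref{tail}) shows that its flavour dependence does not survive. The factor $1-2p$ is replaced by $1/4$ for $g_H=6$, and by $3/10$ for $g_H=46/7$.

The reason is that the damping term returns the asymmetry of the RH $\tau$ to the doublets instantly, whereas this takes a second Yukawa interaction. For a thermal initial abundance $S\ge0$, so both integrals are positive. For $p>1/2$ the damping system then predicts the wrong sign of the plateau, at every value of $K$.

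\section{The fully flavoured limit}
\label{full}

Consider the vector
\be
r=\sum_\alpha r_\alpha q_\alpha .
\ee
For this vector $X={\rm diag}(r_\alpha)$, so that $Xv=u$. Since $\Tr(\epsilon X)=u^TXv$ for any $X$, it follows that
\be
Ar=s,\qquad\Gamma r=0 .
\ee
Eqs.~(\ref{master}) and (\ref{adjoint}) become
\be
\mu'=-\M\,(\mu-\sigma r),\qquad Y_f=\int_0^\infty\sigma\,\ip r{\psi'}\,\de z .
\label{track}
\ee

The plasma thus relaxes towards the flavour-diagonal state $\sigma(z)r$, \emph{whatever the values of the SM rates}. In this state the source of the coherences cancels against their wash-out. Inverse decays and Yukawa interactions have a common stationary state, even when $W\gg\gamma$. What matters for the transition is whether that state is reached in time.

If it is reached, $\mu$ equals $\sigma r$ up to the components along the exactly conserved charges, which stay zero. Let $\Pi_c$ be the orthogonal projector on $\ker A\cap\ker\Gamma$. The asymmetry at freeze-out is then
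\be
Y_{\rm fl}=\sigma(\zb)\,\ip q{(1-\Pi_c)r}.
\label{Yfl}
\ee
This is the usual balance approximation \cite{FR} to the flavoured Boltzmann equations. In the damping system $Y_{\rm fl}=2\sigma(\zb)(r_\tau+r_o)$, as in \cite{DSR}.

In the $\tau$ system the conditions are $X=\sigma\,{\rm diag}(r_\tau,r_o)$, $\mu_E=\mu_{\tau\tau}-\mu_H$ and hypercharge neutrality, $6\mu_H=2\Tr\,\mu_\ell+2\mu_E$. They give
\be
Y_{\rm fl}=\sigma(\zb)\,\frac{9r_\tau+8r_o}7 .
\label{Yfltau}
\ee

\section{The transition between the flavour regimes}
\label{trans}

\subsection{Strong wash-out regime for all flavours}

Let $\V_0=\ker A$ be the space of configurations with $Xv=0$. Inverse decays do not act on them. Let $\V_1$ be the orthogonal complement and $\Pi$ the orthogonal projector on $\V_0$. For any vector we write $x_0=\Pi x$ and $x_1=x-x_0$.

The transition is governed by the constant matrix
\be
\Gamma_0=\Pi\,\Gamma\,\Pi
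\ee
on $\V_0$. This is a dissipative analogue of the restriction of a Hamiltonian to a Zeno subspace \cite{FP}. We denote its orthonormal eigenvectors by $n_k$ and its eigenvalues by $b_k\ge0$, and we define
\be
c_k=\ip q{n_k}\ip{n_k}r,\qquad\eta_b(z)=\int_0^zb\,e^{-b(z-t)}\sigma(t)\,\de t .
\ee

\medskip\noindent{\bf Result.} {\it Fix the branching ratios $p_\alpha>0$. There are constants $K_0$ and $C$ such that, for all $K\ge K_0$ and all rates $\gamma_j\ge0$,
\be
Y_f=\frac{\epsilon_1}\kappa\,\sigma(\zb)+\sum_kc_k\,\eta_{b_k}(\zb)+R,\qquad|R|\le C\,|r|\,\frac{\ln\zb}{K\zb^2}.
\label{main}
\ee
With the same uniform accuracy,
\be
\boxed{\,Y_f=\frac1{4g_*K\zb}\left[\frac{\epsilon_1}\kappa+\sum_kc_k\,\Phi(b_k\zb)+O\!\left(|r|\,\frac{\ln\zb}\zb\right)\right]}
\label{closed}
\ee
where}
\be
\Phi(x)=x\,e^{-x}\left[\,\I+\sum_{n=1}^\infty\frac{x^n}{n\,n!}\right],\qquad\I=4g_*K\int_0^{\zb}\sigma\,\de z .
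\label{Phi}
\ee

The rates $\gamma_j$ may be much smaller than $W$, much larger, or cross it during the evolution. No expansion in $\Gamma/W$ is therefore available. We derive the result in five steps.

\paragraph{Two algebraic bounds.}
We first show that $|\Gamma x|\le C|\Gamma_0x|$ for $x\in\V_0$. This is a form of the known uniform bound on weighted projections \cite{stewart}, and we include the short argument.

As $x$ ranges over $\V_0$, the numbers $\ip{a_j}x$ realize finitely many patterns of signs and zeros. For each pattern choose once and for all a representative $\hat x\in\V_0$. Given $x$, put $\phi_j=\gamma_j\ip{a_j}x$ and take the representative of its pattern. Then
\[
\ip{\hat x}{\Gamma_0x}=\sum_j|\phi_j|\,|\ip{a_j}{\hat x}|\ge c\sum_j|\phi_j| .
\]
Since $\Gamma x=\sum_j\phi_ja_j$, the claim follows.

We can therefore define $J:\V_0\to\V_1$ by $J\Gamma_0x=(\Gamma x)_1$, with $J=0$ on $\ker\Gamma_0$, and it satisfies $\|J\|\le C$. By transposition, for every vector $x$,
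\be
\Pi\,\Gamma x=\Gamma_0\,(x_0+J^Tx_1).
\label{J}
\ee

Now let $\tilde x=x_1-J^Tx_1$. By (\ref{J}), $\Gamma\tilde x$ lies in $\V_1$. As $x$ and $\tilde x$ have the same component in $\V_1$, we get $\ip{\tilde x}{\Gamma x}=\ip{\tilde x}{\Gamma\tilde x}\ge0$. Since $A\ge c$ on $\V_1$, this implies $\ip{\tilde x}{\M x}\ge cW|x_1|^2$. Using $|\tilde x|\le C|x_1|$ we obtain the second bound,
\be
W\,|x_1|\le C\,|\M x| .
\label{coer}
\ee

\paragraph{Bounds on the adjoint solution.}
From $(|\psi|^2)'=2\ip\psi{\M\psi}\ge cW|\psi_1|^2$ we find
\be
|\psi|\le|q|,\qquad\int_0^\infty W|\psi_1|^2\,\de z\le C .
\label{energy}
\ee
Moreover $(\psi-q)'=\M(\psi-q)+WAq$, and the evolution towards smaller $z$ is a contraction. Hence, by (\ref{Wb}),
\be
|\psi-q|\le C\,e^{-(z-\zb)/2}\qquad(z\ge\zb).
\label{late}
\ee

At early times, where $\sigma$ may be large, we need a stronger bound. Suppose that $x'=\M x+f$ on $[0,Z]$, with $1\le Z\le4$. Since $|W'|\le CW$,
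\begin{align*}
2\ip x{\M x}&\le(|x|^2)'+|x|^2+|f|^2,\\
|\M x|^2&\le\ip x{\M x}'+C\ip x{\M x}+|f|^2 .
\end{align*}
Multiply the first line by $Z-z$ and the second by $(Z-z)^2$, and integrate by parts. The boundary terms at $z=0$ are non-positive and can be dropped. Combining the two inequalities gives
\be
\int_0^{Z-1}|\M x|^2\,\de z\le C\int_0^Z\left(|x|^2+|f|^2\right)\de z .
\label{reg}
\ee

Taking $x=\psi$, $f=0$ and $Z=4$ yields $\int_0^3|\psi'|^2\de z\le C$. Next take $x=\psi'$ and $Z=3$. In this case $f=W'A\psi$, and (\ref{coer}) gives $|f|\le C|\psi'|$. Thus $\int_0^2|\M\psi'|^2\de z\le C$. Applying (\ref{coer}) to $\psi$ and to $\psi'$, with $W\ge cK$, we conclude that
\be
\int_0^2\left(|\psi_1|^2+|\psi_1'|^2\right)\de z\le\frac C{K^2},\qquad\text{and so}\qquad|\psi_1(2)|\le\frac CK .
\label{early}
\ee

\paragraph{Bounds on the protected modes.}
Define $y(z)\in\V_0$ by
\be
y'=\Gamma_0\,(\sigma r_0-y),\qquad y(0)=0 .
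\label{y}
\ee
Its solution is $y=\sum_kn_k\ip{n_k}r\,\eta_{b_k}$. Uniformly in $b\ge0$,
\be
\int_0^2\eta_b^2\,\de z\le\frac CK,\qquad|\eta_b(2)|\le\frac CK,\qquad|\eta_b'(z)|\le C\,\frac{\ln(1+z)}{Kz^2}\quad(z\ge2).
\label{etab}
\ee
The first bound follows from (\ref{Sb}), because $\eta_b$ is the convolution of $\sigma$ with a positive kernel of integral at most one. For the second, split the integral at $t=1$. On $[0,1]$ the kernel is at most one and $\int_0^1|\sigma|\de t\le C/K$, while on $[1,2]$ one has $|\sigma|\le C/K$. For the third, an integration by parts on $[z/2,z]$ gives
\[
\eta_b'=b\,e^{-bz/2}\sigma(z/2)+\int_{z/2}^zb\,e^{-b(z-t)}\sigma'\,\de t-\int_0^{z/2}b^2e^{-b(z-t)}\sigma\,\de t .
\]
One then uses (\ref{Sb}) and $b^ne^{-bz/2}\le C/z^n$ for $n=1,2$.

\paragraph{The final asymmetry.}
By (\ref{J}), $\psi_0'=\Gamma_0(\psi_0+J^T\psi_1)$. By (\ref{y}), $\sigma\Gamma_0r_0=y'+\Gamma_0y$. Together these give
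\[
\sigma\ip{r_0}{\psi_0'}=\ip y{\psi_0}'+\ip{Jy'}{\psi_1}.
\]
Setting $\rho=\sigma r_1-Jy$, we obtain the exact identity
\be
\sigma\ip r{\psi'}=\Big(\ip y{\psi_0}+\sigma\ip{r_1}{\psi_1}\Big)'-\ip{\rho'}{\psi_1}.
\ee
We insert it in (\ref{track}) for $z\le\zb$. For $z\ge\zb$ we write $\psi'=(\psi-q)'$ and integrate by parts. The outcome is
\be
Y_f=\sigma(\zb)\ip{r_1}q+\ip{y(\zb)}q+R_1+R_2+R_3+R_4 ,
\label{exact}
\ee
with
\begin{align*}
R_1&=\int_0^2\ip\rho{\psi_1'}\,\de z-\ip\rho{\psi_1}\big|_{z=2}, &
R_2&=-\int_2^{\zb}\ip{\rho'}{\psi_1}\,\de z,\\
R_3&=\int_{\zb}^\infty\sigma'\ip r{q-\psi}\,\de z, &
R_4&=\ip{y-\sigma r_0}{\psi-q}\big|_{z=\zb}.
\end{align*}
In $R_1$ we have integrated by parts once more, which cancels the boundary term at $z=0$.

Eq.~(\ref{kappa}) implies $(1-\Pi)q=a/\kappa$, so that $\ip{r_1}q=\ip ra/\kappa=\epsilon_1/\kappa$. The first two terms of (\ref{exact}) are therefore those of (\ref{main}). It remains to bound the other four.

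Eqs.~(\ref{Sb}), (\ref{early}) and (\ref{etab}), with the Cauchy--Schwarz inequality, give $|R_1|\le C|r|K^{-3/2}$. Using (\ref{energy}) and (\ref{Wb}) as well,
\[
|R_2|\le C\left(\int_2^{\zb}\frac{|\rho'|^2}W\,\de z\right)^{1/2}\le C|r|\,\frac{\ln\zb}K\left(\int_2^{\zb}\frac{e^{-(\zb-z)/2}}{z^4}\,\de z\right)^{1/2}\le C|r|\,\frac{\ln\zb}{K\zb^2}.
\]
Eqs.~(\ref{Sb}) and (\ref{late}) give $|R_3|\le C|r|/(K\zb^2)$.

Finally, put $w=\psi-q$. Since $\Gamma q=0$, we have $w_0'=\Gamma_0(w_0+J^Tw_1)$. Integrating from $\zb$ to infinity and using (\ref{y}),
\[
R_4=\Big\langle y'(\zb),\int_{\zb}^\infty(w_0+J^Tw_1)\,\de z\Big\rangle .
\]
By (\ref{late}) and (\ref{etab}), $|R_4|\le C|r|\ln\zb/(K\zb^2)$. This proves (\ref{main}).

\paragraph{The closed form.}
With $x=b\zb$ we write
\[
\eta_b(\zb)=b\,e^{-x}\int_0^{\zb}\sigma\,\de z+b\,e^{-x}\int_0^{\zb}(e^{bz}-1)\,\sigma\,\de z .
\]
Replacing $\sigma$ by $1/(4g_*Kz)$ in the second integral gives exactly $\Phi(x)/(4g_*K\zb)$. By (\ref{Sb}), this replacement changes $\sigma$ by at most $C/[Kz(1+z)]$.

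For $z\le\zb/2$ we use $e^{bz}-1\le bz\,e^{x/2}$. This region contributes an error of at most $Cb^2e^{-x/2}\ln\zb/K\le C\ln\zb/(K\zb^2)$. The region $z\ge\zb/2$ contributes at most $C/(K\zb^2)$. Since $\sum_k|c_k|\le|q||r|$ and $\sigma(\zb)$ is given by (\ref{Sb}), Eq.~(\ref{closed}) follows.

\bigskip
Let us now discuss the result. The initial abundance enters only through the number $\I$. Inserting $\delta=(\nu-\delta')/(D-\nu)$ in (\ref{Phi}) and integrating the $\delta'$ term by parts, we find
\be
\I=\frac{2\delta_0}{\hat f_2(0)}+\int_0^{\zb}\frac{\de z}{zf_2}+O(1/K)=\ln\zb+O(1).
\label{I}
\ee
The series in (\ref{Phi}) equals ${\rm Ei}(x)-\ln x-\gamma_E$, with $\gamma_E$ Euler's constant. Hence
\be
\Phi=\I\,x\,e^{-x}+O(x^2)\quad(x\le1),\qquad\Phi=1+\I\,x\,e^{-x}+O(1/x)\quad(x\ge1).
\ee

When all $\Phi$ vanish, Eq.~(\ref{closed}) is the one-flavour result. When $\Phi=1$ for all modes with $b_k>0$, the bracket equals $\ip q{(1-\Pi_c)r}$ and we recover (\ref{Yfl}). Each mode switches on around $b_k\zb\sim1$, and the wash-out rate enters this condition only through $\zb$. In particular, at fixed $M_1$ the limit $K\to\infty$ gives the fully flavoured result, although inverse decays are then much faster than any SM reaction for most of the evolution.

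The term $\I xe^{-x}$ is the asymmetry produced early and stored in the protected mode. For a thermal initial abundance it is positive. For a vanishing one, the value $\hat f_2(0)\simeq0.2$ of \cite{DSR} makes the first term of (\ref{I}) about $-10$, so that $\Phi$ is negative at small $x$ for any realistic $K$. This gives an analytic form to effects of the kind found numerically in \cite{GS,GKT,granelli}, namely the enhancement at intermediate masses and the changes of sign.

\subsection{The $\tau$ transition}

In the damping system $\V_0$ is spanned by $v_\perp v_\perp^T$, where $v_\perp$ is the unit vector orthogonal to $v$. There is one mode, with $b=\gamma pp_o/2$, and
\be
Y_f^{\rm damp}=\frac1{2g_*K\zb}\left[\epsilon_1+(p_or_\tau+p\,r_o)\,\Phi\!\left(\tfrac12\,pp_o\gamma\zb\right)+O\!\left(|r|\frac{\ln\zb}\zb\right)\right].
\label{damp}
\ee

In the $\tau$ system, the elements of $\V_0$ have $\mu_\ell=-\mu_HP+m\,v_\perp v_\perp^T$. On this space
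\begin{align}
|\mu|^2&=2m^2+\mu_E^2+8\mu_H^2,\\
\ip\mu{\Gamma\mu}&=\gamma\left[p\,(\mu_E+2\mu_H)^2+p_o\,(\mu_E+\mu_H-m)^2\right].
\end{align}
The zero mode is hypercharge. The other two eigenvalues are $b_\pm=\gamma\beta_\pm$, where $\beta_\pm$ are the eigenvalues of the Gram matrix of the linear forms $\sqrt p\,(\mu_E+2\mu_H)$ and $\sqrt{p_o}\,(\mu_E+\mu_H-m)$:
\be
G=\begin{pmatrix}\frac32p&\frac54\sqrt{pp_o}\\[1mm]\frac54\sqrt{pp_o}&\frac{13}8p_o\end{pmatrix},\qquad
\beta_\pm=\frac{13-p\pm\sqrt{(13-p)^2-224\,pp_o}}{16}.
\ee

The vector $\Pi r$ has $m=p_or_\tau+pr_o$, $\mu_E=r_\tau$ and $\mu_H=-\epsilon_1/4$. The vector $\Pi q$ is obtained from it by setting $r_\tau=r_o=\epsilon_1=1$. On these two vectors the linear forms take the values
\[
\lambda_r=\Big(\sqrt p\,(r_\tau-\tfrac12\epsilon_1),\ \sqrt{p_o}\,(\tfrac34\epsilon_1-r_o)\Big),\qquad\lambda_q=\Big(\tfrac12\sqrt p,\ -\tfrac14\sqrt{p_o}\Big).
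\]
The two amplitudes are then fixed by
\begin{align}
c_++c_-&=\lambda_q^TG^{-1}\lambda_r=\frac{9r_\tau+8r_o}7-\frac32\epsilon_1,\label{sum1}\\
\beta_+c_++\beta_-c_-&=\lambda_q^T\lambda_r=\frac{\epsilon_\tau}4+\frac{p_o\,\epsilon_1}{16}.\label{sum2}
\end{align}
As a check, Eq.~(\ref{sum1}) reproduces (\ref{Yfltau}), and Eq.~(\ref{sum2}) reproduces the coefficient $1/4$ of (\ref{tail}). Both were derived independently above. The final asymmetry is
\be
Y_f=\frac1{4g_*K\zb}\left[\frac32\epsilon_1+c_+\Phi\!\left(\frac{M_+}{M_1}\right)+c_-\Phi\!\left(\frac{M_-}{M_1}\right)+O\!\left(|r|\frac{\ln\zb}\zb\right)\right],
\label{tau}
\ee
with
\be
M_\pm=\beta_\pm\,\zb\,M_\tau .
\ee

The transition therefore has two steps. The characteristic polynomial of $G$ equals $-\frac78(p-\frac35)^2$ at $\beta=\frac75$. Together with $\Tr\,G\le\frac{13}8$ and $\det G=\frac78pp_o$, this gives
\be
\frac75\le\beta_+\le\frac{13}8,\qquad\frac7{13}\,pp_o\le\beta_-\le\frac58\,pp_o .
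\ee
The lower step lies close to the single step of (\ref{damp}). The upper step has no counterpart in the damping system, and its position hardly depends on $p$. For $p=1/2$ and $\zb=10$, which corresponds to $K\simeq50$, one has $M_-\simeq10^{12}\GeV$ and $M_+\simeq10^{13}\GeV$.

The upper step matters most for small $\epsilon_1$. For $\epsilon_1=0$ and $p=1/2$ the amplitudes are $c_+\simeq0.16\,\epsilon_\tau$ and $c_-\simeq0.12\,\epsilon_\tau$. For the same parameters both terms of (\ref{damp}) vanish at every $M_1$.

\subsection{One strongly and one weakly washed-out flavour}

The constant in (\ref{main}) depends on the branching ratios, so the case $pK\ll1$ needs a separate treatment. In the $\tau$ system let $L_\tau=2\mu_{\tau\tau}+\mu_E$ and $\zeta=\sqrt{pp_o}\,\mu_{\tau o}$. Eqs.~(\ref{master}) and (\ref{eps}) give
\begin{align}
L_\tau'&=S\epsilon_\tau-W\,(pX_{\tau\tau}+\zeta),\\
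4\zeta'&=S\,(p_o\epsilon_\tau+p\,\epsilon_o)-(W+\gamma)\,\zeta-pp_oW\,\Tr X .
\end{align}
We consider the part proportional to $\epsilon_\tau$, setting $\epsilon_o=0$, and let $p\to0$ at fixed $K$.

Written in terms of $\zeta$ and the diagonal chemical potentials, the system has coefficients polynomial in $p$. The Yukawa term is dissipative, and $W$ and $S$ are integrable. By Gr\"onwall's inequality all these variables are bounded uniformly in $p$ and $\gamma$. Using $\int_0^\infty S\,\de z=Y_N(0)$ we therefore obtain, uniformly in $\gamma$,
\be
L_\tau(\infty)=\epsilon_\tau\left[Y_N(0)-\int_0^\infty W\xi_\gamma\,\de z+O(p)\right],
\ee
where $4\xi_\gamma'=S-(W+\gamma)\xi_\gamma$ and $\xi_\gamma(0)=0$.

The integral is the contribution of the coherence, and for large $\gamma$ it behaves as $\gamma^{-1}\int_0^\infty WS\,\de z$. For a vanishing initial abundance the diagonal equations give only the $O(p)$ term. Unless $\int_0^\infty WS\,\de z$ happens to vanish, they can then be accurate only for $\gamma\gg1/p$, that is for $M_1\ll pM_\tau$. At small $p$ this is more restrictive than the condition $M_1\lesssim(10/K)\,10^{12}\GeV$ proposed in \cite{DSR}.

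\section{Comments and Conclusions}
\label{concl}

We have obtained the final asymmetry of strong wash-out leptogenesis for every $M_1$, with flavour coherences and partially equilibrated spectators included together. To evaluate it one diagonalizes the SM relaxation matrix on the configurations which inverse decays leave untouched, and inserts the eigenvalues in the function $\Phi$. The error bound does not deteriorate anywhere in the transition, nor when several reactions equilibrate at once.

The criterion for a mode to be equilibrated is $b_k\zb\gg1$, up to the slowly varying quantity $\I$. It replaces the comparison of the Yukawa rate with the inverse decay rate. For the $\tau$ flavour it gives two masses,
\[
M_-\simeq0.6\,p(1-p)\,\zb\,M_\tau,\qquad M_+\simeq1.5\,\zb\,M_\tau ,
\]
and both grow with the wash-out strength. The factor $\zb$ extends the flavoured regime beyond the rate estimates of \cite{DSR,BDR} without any help from oscillations. For $\epsilon_1=0$, Eq.~(\ref{tail}) shows that predictions at large $M_1$ which rest on the damping system, including those for the sign of the baryon asymmetry, should be re-examined.

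Let us finally state the limits of these results. Eq.~(\ref{closed}) is asymptotic in $K$ at fixed branching ratios. Its corrections decrease only logarithmically, as for the usual leading-order strong wash-out formulae. We have not evaluated the constant in the error bound, nor compared the formula with numerical solutions, so we do not claim a definite percentage accuracy at moderate $K$.

The results also refer to Eq.~(\ref{master}). It omits the heavier RH neutrinos, the running of couplings, non-resonant $\Delta L=2$ scatterings and the helicity asymmetry of relativistic $N_1$ \cite{GKT}. The last two affect the asymmetry produced at early times, and would be the natural next ingredients at the largest values of $M_1$.

\end{document}
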